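\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\Sc}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\Np}{N^{1,p}}
\newcommand{\Npo}{N^{1,p}_0}
\newcommand{\Nloc}{N^{1,p}_{\mathrm{loc}}}
\newcommand{\pcap}{\operatorname{cap}_p}
\newcommand{\dist}{\operatorname{d}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{Fine continuity of finely $p$-superharmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a fine $p$-superminimizer which is bounded from below has a
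fine limit at every point of its finely open domain. Hence finely
$p$-superharmonic functions are finely continuous, and bounded fine
minimizers have finely continuous representatives. This answers two
questions of Bj\"orn, Bj\"orn and Latvala, which were open already in
$\R^n$. The proof uses only upper gradients. In complete doubling metric
spaces with a Poincar\'e inequality it also yields the Wiener criterion,
the local connectedness of the fine topology, and a strong minimum
principle.
\end{abstract}

\maketitle

\section{Introduction}\label{sect: intro}

Let $1<p<\infty$. A set $E\subset\R^n$ is thin at a point $x$ if
\begin{equation}\label{eq: wiener}
\int_0^1\biggl(\frac{\pcap(E\cap B(x,r),B(x,2r))}{r^{n-p}}\biggr)^{1/(p-1)}
\frac{dr}{r}<\infty,
\end{equation}
and a set $U$ is finely open if its complement is thin at each point of
$U$. Such a set need not have interior points, but it carries enough
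Sobolev functions for the inequality
\[
\int_{\{\vphi\ne0\}}|\nabla u|^p\,dx\le\int_{\{\vphi\ne0\}}|\nabla(u+\vphi)|^p\,dx
\]
to be meaningful. One calls $u$ a fine superminimizer in $U$ if this holds
for all nonnegative test functions $\vphi$, and a fine minimizer if it
holds for test functions of either sign; see Section~\ref{sect: prelim}
for the details. The inequality does not see sets of capacity zero. Our
main theorem says that $u$ nevertheless has a canonical value at every
point.

\begin{theorem}\label{thm: main}
Let $U\subset\R^n$ be finely open, and let $u$ be a fine superminimizer in
$U$ which is bounded from below. Then $u$ has a fine limit
$u^*(x)\in(-\infty,\infty]$ at every $x\in U$. The function $u^*$ is finely
continuous, and $u^*=u$ outside a set of capacity zero.
\end{theorem}

Linear potential theory on finely open sets was created by Fuglede
\cite{F}, and the fine continuity of finely superharmonic functions is one
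of its basic theorems. The nonlinear theory was begun by Kilpel\"ainen and
Mal\'y \cite{KM1} in 1992. It was continued by Latvala \cite{L1,L2} and, in
metric spaces, by A.~Bj\"orn, J.~Bj\"orn and Latvala \cite{BBL4,BBL5}.

On open sets, $p$-superharmonic functions are known to be finely
continuous; see \cite{HKM,KM2} for $\R^n$ and \cite{B2,K} for metric
spaces. On finely open sets, quasicontinuity gives fine continuity outside
a set of capacity zero, but says nothing about the remaining points. The
list of open problems in \cite[Section 9]{BBL4} starts with the questions
whether every finely superharmonic function is finely continuous, and
whether every bounded fine minimizer has a finely continuous
representative. The best nonlinear result recorded there on the first
question is Latvala's theorem \cite[Corollary 7.12]{L1}, which gives
approximate continuity when $p=n$. The second question is said there to
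appear open even for $p=2$. Later, fine continuity was obtained in
\cite{BBL5} for Perron solutions with uniformly continuous boundary data.
Theorem~\ref{thm: main} answers both questions, with finely superharmonic
functions understood as in Definition~\ref{def: fine}.

\begin{corollary}\label{cor: main}
Every finely superharmonic function is finely continuous. Every bounded
fine minimizer agrees with a finely continuous function outside a set of
capacity zero.
\end{corollary}

The difficulty is the exponent $1/(p-1)$ in \eqref{eq: wiener}. A plain
energy estimate bounds the influence of the complement $K$ of $U$, in one
ball, by the power $1/p$ of its capacity density, and these errors need not
be summable. Moreover, $u$ satisfies no inequality on $K$, so there is no
Riesz measure to which potential estimates could be applied. Our test
function resembles one used by Korte, Lehrb\"ack and Tuominen \cite[Section 4]{KLT}. A Hardy
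inequality is available only for functions that vanish on the complement.
To relate it to capacity, they apply it to $\min\{\psi,1-v\}$, where $\psi$
is a cut-off function and $v$ is a test function for the capacity of the
complement. The Caccioppoli inequality for $u$ is subject to the same
restriction, and we apply it to $\min\{v,1-v\}$. This bounds the flux of
$u$ into $K$ by the capacity of $K$. As in \cite[Section 5]{KLT}, the
estimates for single scales are then summed, and the unknown term is
absorbed.

The test functions and exponents in Lemma~\ref{lem: ball} go back to
Kilpel\"ainen and Mal\'y \cite{KM2}, and the logarithmic estimate to Moser.
The closest earlier argument is that of Mal\'y \cite{M}, who used
capacitary cut-off functions to bound the fine upper limit of a subsolution
at a thin boundary point of a Euclidean open set. Estimate
\eqref{eq: one-sided} below is a version of his bound. It controls a
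superminimizer from below only, and the new point is the control from
above. We show that a low quantile of $u$ has finite total variation over
the scales, and that this variation dominates the whole oscillation of $u$.

Since no equation is needed, we work throughout with upper gradients in
metric spaces. The general statements are collected in
Section~\ref{sect: prelim}. Section~\ref{sect: ball} contains the estimates
in a single ball, and in Section~\ref{sect: limits} we sum them and prove
Theorem~\ref{thm: main}. In Section~\ref{sect: wiener} the same estimate
gives the Wiener criterion for $p$-harmonic functions defined by upper
gradients. Section~\ref{sect: connected} deals with fine connectedness and
the strong minimum principle.

\section{Preliminaries and the main results}\label{sect: prelim}

\subsection{Metric spaces}
From now on $1<p<\infty$, and $X=(X,\dist,\mu)$ is a complete metric space
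with more than one point, whose measure is doubling and supports a weak
$(1,p)$-Poincar\'e inequality. Unless another dependence is indicated,
constants $C$ depend only on $p$ and on the constants in these two
conditions. The facts in this subsection can be found in \cite{BB}.

We write $\Np(E)$ for the Newtonian space on $E$, and $g_u$ for the minimal
$p$-weak upper gradient of $u$; in $\R^n$ this is $|\nabla u|$. Newtonian
functions are defined at every point, and $\Npo(E)$ consists of the
functions in $\Np(X)$ that vanish outside $E$. Along $p$-almost every curve
$\gamma$, parametrized by arc length, $u\circ\gamma$ is absolutely
continuous and $|(u\circ\gamma)'|\le g_u\circ\gamma$ a.e., and $g_u$ is the
least function with this property. We have $g_u=g_v$ a.e.\ on $\{u=v\}$.
The Sobolev capacity is denoted by $C_p$, and ``q.e.'' means outside a set
$E$ with $C_p(E)=0$. Such a set is avoided by $p$-almost every curve.

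For a ball $B=B(x,r)$ and $t>0$ we put $tB=B(x,tr)$ and
\[
\|f\|_{t,B}=\Bigl(\fint_B|f|^t\,d\mu\Bigr)^{1/t}.
\]
If $t<1$, the triangle inequality holds only up to a constant, which will
be enough. In all estimates, $r<\frac16\diam X$. There are $\kappa>1$ and
$\lambda\ge1$ such that
\begin{align}
\|f-f_B\|_{p\kappa,B}&\le Cr\|g_f\|_{p,\lambda B},
 &&f\in\Nloc(X),\label{eq: poincare}\\
\|f\|_{p\kappa,B}&\le Cr\|g_f\|_{p,B},
 &&f\in\Npo(B),\label{eq: sobolev}
\end{align}
where $f_B$ is the mean value of $f$. We fix $\Lambda=4\lambda$.

\subsection{Capacity and thinness}
For $E\subset B$, let $\pcap(E,B)$ be the infimum of $\int g_v^p\,d\mu$
over all $v\in\Npo(B)$ with $v\ge1$ on $E$. For $E\subset X$ and
$B=B(x,r)$ we set
\[
\theta(E,B)=\Bigl(\frac{r^p}{\mu(B)}\pcap\bigl(E\cap\tfrac12B,B\bigr)\Bigr)^{1/(p-1)}.
\]
The set $E$ is \emph{thin} at $x$ if $\theta(E,B(x,r))/r$ is integrable
near $r=0$. Using \eqref{eq: sobolev} and a Lipschitz cut-off function, one
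gets
\[
\theta(E,B)\le C,\qquad
\mu\bigl(E\cap\tfrac12B\bigr)\le C\theta(E,B)^{p-1}\mu(B),\qquad
\theta(E,tB)\le C\theta(E,B)
\]
for $1/\Lambda\le t\le1$. Thus a set which is thin at $x$ has measure
density zero at $x$. Moreover, $E$ is thin at $x$ if and only if
\[
\Theta(E,B):=\sum_{j=0}^\infty\theta(E,\Lambda^{-j}B)<\infty
\]
for some, and then every, ball $B$ centered at $x$. In this case
$\Theta(E,B(x,r))\to0$ as $r\to0$.

A set is \emph{finely open} if its complement is thin at each of its
points, and a \emph{fine domain} if it is also finely connected. Nonempty
finely open sets have positive measure. A set $V\Subset U$ is a
\emph{$p$-strict subset} of $U$ if some $\xi\in\Npo(U)$, $0\le\xi\le1$,
equals $1$ on $V$. We use the following known facts.
\begin{enumerate}
\item[(F1)] A set containing $x$ is a fine neighborhood of $x$ if and only
if its complement is thin at $x$. If $\{x\}$ is thin at $x$, then
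$C_p(\{x\})=0$. See \cite{BBL1,BBL3}.
\item[(F2)] A finely open set $U$ is quasiopen \cite{BBL3}. Hence it is
measurable, $\gamma^{-1}(U)$ is relatively open for $p$-almost every curve
$\gamma$, and minimal upper gradients computed in $U$ and in $X$ agree
a.e.\ in $U$. See \cite{BB2}.
\item[(F3)] Every point of a finely open set $U$ lies in a finely open
$p$-strict subset of $U$. See \cite{BBL2}.
\end{enumerate}
By (F1), a function $u$ has the fine limit $\ell\in\R$ at $x$ exactly when
the set $\{y\ne x:|u(y)-\ell|>\eps\}$ is thin at $x$ for every $\eps>0$.

\subsection{Fine superminimizers}

\begin{definition}\label{def: fine}
Let $U$ be finely open. A function $u$ is a \emph{fine superminimizer} in
$U$ if, for each finely open $p$-strict subset $V\Subset U$, we have
$u\in\Np(V)$ and
\[
\int_Vg_u^p\,d\mu\le\int_Vg_{u+\vphi}^p\,d\mu
\quad\text{for all nonnegative }\vphi\in\Npo(V).
\]
If this holds for all $\vphi\in\Npo(V)$, then $u$ is a \emph{fine
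minimizer}. A function $u\colon U\to(-\infty,\infty]$ is \emph{finely
superharmonic} if $\min\{u,k\}$ is a fine superminimizer for every $k\in\R$
and $u(x)$ is the fine lower limit of $u$ at every $x\in U$.
\end{definition}

The first two notions are those of \cite{BBL4}. Fine superminimizers are
finely continuous q.e.; see \cite{BBL2,BBL4}. Several definitions of finely
superharmonic functions are in use, and none is fixed in \cite{BBL4}. Ours
is the fine analogue of the usual description of $p$-superharmonic
functions by their truncations.

It is convenient to prove the main estimate for globally defined functions.
For $K\subset X$, let $\Sc(K)$ be the class of all $u\in\Nloc(X)$ such that
$0\le u\le1$ and
\begin{equation}\label{eq: super}
\int_{\{\vphi>0\}}g_u^p\,d\mu\le\int_{\{\vphi>0\}}g_{u+\vphi}^p\,d\mu
\end{equation}
whenever $\vphi\in\Np(X)$ is nonnegative, has bounded support and vanishes
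on $K$. \emph{It suffices to check \eqref{eq: super} for $\vphi\le1-u$.}
Indeed, replacing $\vphi$ by $\vphi'=\min\{\vphi,1-u\}$ replaces $u+\vphi$
by its truncation at $1$, and $g_u=0$ a.e.\ on
$\{\vphi>0=\vphi'\}\subset\{u=1\}$.

\subsection{Main results}
Everything else in the paper is deduced from the following theorem.

\begin{theorem}\label{thm: limit}
Let $K\subset X$ be thin at $x$, and let $u\in\Sc(K)$. Then $u$ has a fine
limit $\ell$ at $x$, and for every ball $B$ centered at $x$,
\begin{equation}\label{eq: one-sided}
1-\ell\le C\bigl(\|1-u\|_{p,B}+\Theta(K,B)\bigr).
\end{equation}
\end{theorem}

The general form of Theorem~\ref{thm: main} and Corollary~\ref{cor: main}
reads as follows.

\begin{theorem}\label{thm: fine}
Let $U\subset X$ be finely open.
\begin{enumerate}
\item[(a)] Let $u$ be a fine superminimizer in $U$ which is bounded from
below in a fine neighborhood of each point. Then $u$ has a fine limit
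$u^*(x)\in(-\infty,\infty]$ at every $x\in U$. The function $u^*$ is finely
continuous, and $u^*=u$ q.e.
\item[(b)] Every finely superharmonic function in $U$ is finely continuous.
\end{enumerate}
\end{theorem}

The lower bound in (a) cannot be omitted, even for minimizers of finite
energy; see Remark~\ref{rem: example}.

Next, let $\Omega\subset X$ be a bounded open set with
$C_p(X\setminus\Omega)>0$. For a Lipschitz function $f$ with bounded
support, let $Hf$ be the minimizer of $\int g_w^p\,d\mu$ among all $w$ with
$w-f\in\Npo(\Omega)$, chosen to be continuous in $\Omega$. A point
$x\in\partial\Omega$ is \emph{regular} if $Hf(y)\to f(x)$ as
$\Omega\ni y\to x$, for all such $f$.

\begin{theorem}\label{thm: wiener}
A point $x\in\partial\Omega$ is regular if and only if $X\setminus\Omega$
is not thin at $x$.
\end{theorem}

The sufficiency of this condition is known \cite{BMS,B2}. Its necessity was
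proved in $\R^n$ in \cite{KM2}, and for Cheeger $p$-harmonic functions,
which solve an equation, in \cite{B1}. For upper gradient minimizers in
general open sets it has, to our knowledge, been available only with the
exponent $1/p$ in place of $1/(p-1)$; see \cite{B3}, and \cite{BBL1} for
partial results.

Our last theorem extends to metric spaces Euclidean results of Heinonen,
Kilpel\"ainen and Mal\'y \cite{HKMa} and of Latvala \cite{L2}; see also the
discussion in \cite[Section 9]{BBL4}.

\begin{theorem}\label{thm: connected}
\begin{enumerate}
\item[(a)] If $U$ is a fine domain and $C_p(E)=0$, then $U\setminus E$ is a
fine domain.
\item[(b)] The fine topology is locally connected.
\item[(c)] If $u\ge0$ is finely superharmonic in a fine domain $U$ and
vanishes at one point, then $u\equiv0$.
\end{enumerate}
\end{theorem}

\section{From capacity to estimates in a ball}\label{sect: ball}

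In this section $K\subset X$ is arbitrary and $u\in\Sc(K)$. We begin with a
standard Caccioppoli type inequality.

\begin{lemma}\label{lem: cacc}
Let $T\colon[0,1]\to[0,\infty)$ be continuous, nonincreasing and piecewise
$C^1$. Suppose that $\zeta\in\Np(X)$, $0\le\zeta\le1$, has bounded support
and vanishes on $K$. Then
\begin{equation}\label{eq: cacc}
\int|T'(u)|\,\zeta^pg_u^p\,d\mu\le p\int T(u)\,\zeta^{p-1}g_u^{p-1}g_\zeta\,d\mu.
\end{equation}
\end{lemma}

\begin{proof}
Let $\vphi=\eps T(u)\zeta^p$, where $\eps>0$ and $\eps\sup|T'|\le1$.
Differentiation along curves gives $g_{u+\vphi}\le g_u+\eps w$ a.e., where
\[
w=pT(u)\zeta^{p-1}g_\zeta-|T'(u)|\zeta^pg_u\in L^p(X).
\]
The break points of $T$ are harmless, since $g_u=0$ a.e.\ on each level set
of $u$. By \eqref{eq: super}, we have
$\int_Dg_u^p\,d\mu\le\int_D(g_u+\eps w)^p\,d\mu$ for a bounded open set $D$
containing the support of $\zeta$. Differentiating at $\eps=0$, we obtain
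$\int g_u^{p-1}w\,d\mu\ge0$.
\end{proof}

For the rest of the section we fix a ball $B=B(x,r)$ and a number $a$ with
\[
\theta(K,B)<a\le\theta(K,B)+1.
\]
Note that $a\le C$. Let $\eta$ be a $4/r$-Lipschitz function with
$0\le\eta\le1$, $\eta=1$ in $\frac14B$, and $\eta=0$ outside $\frac12B$.
The next lemma says that $K$ acts on $u$ like a measure whose mass is at
most a multiple of the capacity of $K$.

\begin{lemma}\label{lem: flux}
There is a function $\phi\in\Nloc(X)$, $0\le\phi\le1$, such that
\begin{equation}\label{eq: phi}
r^p\fint_Bg_\phi^p\,d\mu\le Ca^{p-1},\qquad
\mu(\{\phi<1\})\le Ca^{(p-1)\kappa}\mu(B),
\end{equation}
and such that $H=r\eta\phi g_u$ satisfies
\begin{equation}\label{eq: flux}
\fint_B|T'(u)|H^p\,d\mu\le C\fint_BT(u)H^{p-1}\,d\mu+CT(0)a^{p-1}
\end{equation}
for every $T$ as in Lemma~\ref{lem: cacc}.
\end{lemma}

\begin{proof}
Choose $v\in\Npo(B)$ with $0\le v\le1$, $v=1$ on $K\cap\frac12B$, and
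$r^p\fint_Bg_v^p\,d\mu\le a^{p-1}$. Put
\[
\phi=\min\{1,2(1-v)\},\qquad \zeta_0=2\eta\min\{v,1-v\}.
\]
Since $\{\phi<1\}=\{v>\frac12\}$, the estimates \eqref{eq: phi} follow from
\eqref{eq: sobolev}.

The function $\zeta_0$ vanishes on $K$, and $g_{\zeta_0}\le2g_v+8v/r$. We
apply Lemma~\ref{lem: cacc} with $\zeta_0$ and the function $t\mapsto1-t$.
H\"older's inequality and \eqref{eq: sobolev} then give
\[
r^p\fint_B(\zeta_0g_u)^p\,d\mu\le p^pr^p\fint_Bg_{\zeta_0}^p\,d\mu\le Ca^{p-1}.
\]
The function $\zeta=\eta\phi$ also vanishes on $K$. We have $\zeta=\zeta_0$
on $\{v>\frac12\}$, and $g_\phi=0$ a.e.\ outside this set. Hence, by
H\"older's inequality,
\[
r^p\fint_B(\zeta g_u)^{p-1}g_\phi\,d\mu
=r^p\fint_B(\zeta_0g_u)^{p-1}g_\phi\,d\mu\le Ca^{p-1}.
\]
As $g_\zeta\le g_\phi+4/r$ and $T\le T(0)$, inequality \eqref{eq: cacc} for
$\zeta$ now yields \eqref{eq: flux}.
\end{proof}

We fix $0<\delta<p-1$ so small that the exponents
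\[
q=(1+\delta)(p-1)\quad\text{and}\quad s=(p-1-\delta)\kappa
\]
satisfy $q\le p$ and $q<s$, and we put $\alpha=1/q-1/s>0$. Let
$B'=\Lambda^{-1}B$, so that $\lambda B'=\frac14B$.

\begin{lemma}\label{lem: ball}
Let $0\le l\le1$, and set
\[
m^-=\theta(K,B)+\|(l-u)_+\|_{q,B},\qquad m=\theta(K,B)+\|u-l\|_{q,B}.
\]
Then the following hold for all $0<\eps\le1$ and $0<\sigma<1$.
\begin{enumerate}
\item[(a)] $\|(l-u)_+\|_{s,B'}\le Cm^-$ and $\|u-l\|_{s,B'}\le Cm$.
\item[(b)] If $\mu(\{u\le l\}\cap B')\ge\sigma\mu(B')$, then
$\|u-l\|_{q,B'}\le\eps m+C(\eps,\sigma)m^-$.
\item[(c)] $\theta\bigl(\{|u-l|>\eps\},\frac12B\bigr)\le C\eps^{-p/(p-1)}m$.
\end{enumerate}
\end{lemma}

\begin{proof}
We replace $\theta(K,B)$ by $a$ in the definitions of $m^-$ and $m$, and
let $a$ decrease to $\theta(K,B)$ at the end. Thus $0<a\le m^-\le m\le C$.
Let $\phi$ and $H$ be as in Lemma~\ref{lem: flux}. Since
$s\le(p-1)\kappa$, estimate \eqref{eq: phi} gives
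\begin{equation}\label{eq: small set}
\|\one_{\{\phi<1\}}\|_{s,B'}\le Ca.
\end{equation}

We treat two cases together. Write $t=(u-l)/h$ and $G=H/h$, where either
\begin{align*}
&\text{(I)}&& h=m^-,&& \nu=p-1,&& z=\max\{-t,0\},\quad\text{or}\\
&\text{(II)}&& h=m,&& \nu=\delta,&& z=|t|.
\end{align*}
In both cases $|t|\le1/h$ and $\fint_B(1+z)^q\,d\mu\le C$. Define a
decreasing function $S\colon\R\to(0,2)$ by
\[
S(\tau)=2-(1-\tau)^{-\delta}\quad\text{for }\tau\le0,\qquad
S(\tau)=(1+\tau)^{-\nu}\quad\text{for }\tau\ge0.
\]
In both cases $S(t)^p|S'(t)|^{1-p}\le C(1+z)^q$ on $\{t\ne0\}$, while $G=0$
a.e.\ on $\{t=0\}$. We use \eqref{eq: flux} with $T(u)=S(t)$ and divide by
$h^{p-1}\ge a^{p-1}$. By Young's inequality,
\[
\fint_B|S'(t)|G^p\,d\mu\le C\fint_BS(t)G^{p-1}\,d\mu+C
\le\frac12\fint_B|S'(t)|G^p\,d\mu+C.
\]
The left-hand side is finite, and so
\begin{equation}\label{eq: basic}
\fint_B|S'(t)|G^p\,d\mu\le C.
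\end{equation}

\smallskip\noindent\textbf{(a):}
In either case, let $W=\phi\,(1+z)^{(p-1-\delta)/p}$. In $\frac14B$, where
$\eta=1$, we have
\[
r^pg_W^p\le C|S'(t)|G^p+C(1+1/h)^{p-1}r^pg_\phi^p .
\]
Since $a(1+1/h)\le C$, it follows from \eqref{eq: basic} and
\eqref{eq: phi} that $r\|g_W\|_{p,\lambda B'}\le C$. Also
$W^p\le(1+z)^q$, and hence $\|W\|_{p,B'}\le C$. By \eqref{eq: poincare},
$\|W\|_{p\kappa,B'}\le C$. Therefore
\[
\|hz\one_{\{\phi=1\}}\|_{s,B'}\le Ch.
\]
On $\{\phi<1\}$ we use $hz\le1$ and \eqref{eq: small set}. Thus
$\|hz\|_{s,B'}\le Ch$. This is the first claim in case (I) and the second
one in case (II).

\smallskip\noindent\textbf{(b):}
Consider case (I), and let $W=\phi\log(1+t_+)$. For $t>0$ we have
$|S'(t)|=(p-1)(1+t)^{-p}$. Moreover, $\log^p(1+1/h)\le Ch^{1-p}$. Hence
\[
r^pg_W^p\le C|S'(t)|G^p+Ch^{1-p}r^pg_\phi^p\quad\text{in }\tfrac14B,
\]
and again $r\|g_W\|_{p,\lambda B'}\le C$. Since $W=0$ on $\{u\le l\}$,
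inequality \eqref{eq: poincare} gives $\fint_{B'}W^p\,d\mu\le C/\sigma$.
For $M>1$, the set
\[
Z=\{y\in B':u(y)>l+Mm^-,\ \phi(y)=1\}
\]
thus satisfies $\mu(Z)\le C\sigma^{-1}(\log M)^{-p}\mu(B')$. In
$B'\setminus Z$ we have
\[
|u-l|\le(l-u)_++Mm^-+\one_{\{\phi<1\}}.
\]
On $Z$ we use H\"older's inequality and the second estimate in (a).
Together with \eqref{eq: small set}, this gives
\[
\|u-l\|_{q,B'}\le CMm^-+C\bigl(\sigma^{-1}(\log M)^{-p}\bigr)^{\alpha}m.
\]
It remains to take $M$ large.

\smallskip\noindent\textbf{(c):}
Consider case (II), where $|S'(t)|=\delta(1+z)^{-1-\delta}$. By H\"older's
inequality and \eqref{eq: basic},
\[
\fint_BG^{p-1}\,d\mu
\le\Bigl(\fint_B\frac{G^p}{(1+z)^{1+\delta}}\,d\mu\Bigr)^{(p-1)/p}
\Bigl(\fint_B(1+z)^q\,d\mu\Bigr)^{1/p}\le C.
\]
Inserting this into \eqref{eq: flux} with $T(u)=1-u$, we find that
\begin{equation}\label{eq: energy}
\fint_BH^p\,d\mu\le Cm^{p-1}.
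\end{equation}
The function $f=\eta\,(1-\phi+\phi|u-l|/\eps)$ belongs to
$\Npo(\frac12B)$, and $f\ge1$ on $\{|u-l|>\eps\}\cap\frac14B$. Furthermore,
\[
\eps rg_f\le H+2rg_\phi+4\cdot\one_{\{\phi<1\}}+4|u-l|.
\]
Since $|u-l|\le1$ and $p-1\le q\le p$, we have
$\fint_B|u-l|^p\,d\mu\le m^q\le Cm^{p-1}$. With \eqref{eq: energy} and
\eqref{eq: phi} we obtain $r^p\fint_Bg_f^p\,d\mu\le C\eps^{-p}m^{p-1}$,
which proves (c).
\end{proof}

\section{From thinness to fine limits}\label{sect: limits}

Part (c) of Lemma~\ref{lem: ball} reduces Theorem~\ref{thm: limit} to the
summability of the $L^q$-oscillations of $u$ over the scales. We first sum
the oscillations below a low quantile, and then use part (b) to pass to the
full oscillations.

\begin{proof}[Proof of Theorem~\ref{thm: limit}]
Let $B_j=\Lambda^{-j}B$ and $a_j=\theta(K,B_j)$, and write
\[
A=\Theta(K,B)=\sum_{j=0}^\infty a_j,\qquad M=\|1-u\|_{q,B}\le\|1-u\|_{p,B}.
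\]
Let $0<\sigma<1$ be a small constant to be chosen. Pick $l_j\in[0,1]$ with
\[
\mu(\{u<l_j\}\cap B_j)\le\sigma\mu(B_j)\le\mu(\{u\le l_j\}\cap B_j),
\]
and put
\[
\Delta_j=l_{j+1}-l_j,\qquad
D_j=\|(l_j-u)_+\|_{q,B_j},\qquad
F_j=\|(l_j-u)_+\|_{q,B_{j+1}}.
\]
We write $\Delta_j^\pm=\max\{\pm\Delta_j,0\}$.

\smallskip\noindent\textbf{Step 1: the lower oscillations.}
Until $\sigma$ is fixed, the constants do not depend on it. We claim that
\begin{align}
F_j&\le C\sigma^\alpha(D_j+a_j),\label{eq: F}\\
D_{j+1}&\le C\bigl(F_j+\sigma^{1/q}\Delta_j^+\bigr),\label{eq: D}\\
\sigma^{1/q}\Delta_j^-&\le F_j.\label{eq: down}
\end{align}
By doubling, $\mu(\{u<l_j\}\cap B_{j+1})\le C\sigma\mu(B_{j+1})$. Hence
\eqref{eq: F} follows from H\"older's inequality and the first estimate in
Lemma~\ref{lem: ball}(a). Inequality \eqref{eq: D} follows from
\[
(l_{j+1}-u)_+\le(l_j-u)_++\Delta_j^+\one_{\{u<l_{j+1}\}}.
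\]
Finally, $(l_j-u)_+\ge\Delta_j^-$ on $\{u\le l_{j+1}\}$, which gives
\eqref{eq: down}. In the same way,
\begin{equation}\label{eq: start}
\sigma^{1/q}(1-l_0)\le M,\qquad D_0\le M.
\end{equation}

Fix $J\ge1$ and let $\Sigma=\sum_{j<J}F_j$. The levels stay below $1$, so
their total ascent exceeds their total descent by at most $1-l_0$. By
\eqref{eq: down} and \eqref{eq: start},
\begin{equation}\label{eq: up}
\sigma^{1/q}\sum_{j<J}\Delta_j^+
\le\sigma^{1/q}\Bigl(1-l_0+\sum_{j<J}\Delta_j^-\Bigr)\le M+\Sigma.
\end{equation}
Summing \eqref{eq: D}, we get $\sum_{j\le J}D_j\le C(M+\Sigma)$. Summing
\eqref{eq: F} then gives
\[
\Sigma\le C\sigma^\alpha(M+\Sigma+A).
\]
We now fix $\sigma$ so that $C\sigma^\alpha\le\frac12$ here. Then
$\Sigma\le M+A$. Letting $J\to\infty$, we conclude from the preceding
estimates that
\begin{equation}\label{eq: variation}
1-l_0+\sum_{j=0}^\infty\bigl(D_j+|\Delta_j|\bigr)\le C(M+A).
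\end{equation}
In particular, $\ell=\lim_jl_j$ exists and satisfies \eqref{eq: one-sided}.

\smallskip\noindent\textbf{Step 2: the full oscillations.}
Let $N_j=\|u-l_j\|_{q,B_j}$. We apply Lemma~\ref{lem: ball}(b) in the ball
$B_j$ with $l=l_{j+1}$. Its hypothesis holds by the choice of $l_{j+1}$,
and
\[
m\le C(N_j+|\Delta_j|+a_j),\qquad m^-\le C(D_j+|\Delta_j|+a_j).
\]
With $\eps$ small enough, we obtain
\[
N_{j+1}\le\tfrac12N_j+C(D_j+|\Delta_j|+a_j).
\]
Since $N_0\le1$, it follows from \eqref{eq: variation} that
$\sum_jN_j<\infty$.

\smallskip\noindent\textbf{Step 3: thinness.}
Let $0<\eps\le1$ and $E=\{|u-\ell|>2\eps\}$. For all large $j$ we have
$E\subset\{|u-l_j|>\eps\}$, and then Lemma~\ref{lem: ball}(c) gives
\[
\theta\bigl(E,\tfrac12B_j\bigr)\le C\eps^{-p/(p-1)}(N_j+a_j).
\]
Thus $\Theta(E,\frac12B)<\infty$, and $E$ is thin at $x$. Hence $\ell$ is
the fine limit of $u$ at $x$. In particular, it does not depend on $B$.
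\end{proof}

To pass to fine superminimizers, let $U$ be finely open and $x\in U$. By
(F3), there are finely open sets $V\Subset V_1\Subset U$ such that
$x\in V$, the set $V_1$ is a $p$-strict subset of $U$, and $V$ is a
$p$-strict subset of $V_1$. Choose $\xi\in\Npo(V_1)$ with $0\le\xi\le1$ and
$\xi=1$ on $V$. These objects depend only on $U$ and $x$. If $u\ge0$ is a
fine superminimizer in $U$ and $k>0$, then
\begin{equation}\label{eq: local}
u_k:=\xi\min\{u/k,1\}\in\Sc(X\setminus V),
\end{equation}
where $u_k=0$ outside $V_1$. Indeed, $u_k\in\Np(V_1)$ and $0\le u_k\le\xi$,
so that $u_k\in\Npo(V_1)$; see \cite[Lemma 2.37]{BB}. If
$0\le\vphi\le1-u_k$ and $\vphi$ vanishes outside $V$, then $u_k=u/k$ on
$\{\vphi>0\}$. Thus \eqref{eq: super} follows from
Definition~\ref{def: fine} and (F2).

\begin{proof}[Proof of Theorem~\ref{thm: fine}]
(a) Let $x\in U$. After shrinking $U$ and adding a constant, we may assume
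that $u\ge0$. The set $X\setminus V$ is thin at $x$. By \eqref{eq: local}
and Theorem~\ref{thm: limit}, the function $\min\{u,k\}$ has a fine limit
at $x$ for each $k>0$. If one of these limits is less than the
corresponding $k$, then it is the fine limit of $u$. Otherwise $u$ has the
fine limit $\infty$.

Let $I$ be a closed interval in $[-\infty,\infty]$ which is a neighborhood
of $u^*(x)$. Then $u\in I$ on $V'\setminus\{x\}$ for some finely open
$V'\ni x$. Since $V'\setminus\{x\}$ is finely open, $u^*\in I$ on $V'$.
Thus $u^*$ is finely continuous. Finally, $u^*=u$ at each point where $u$
is finely continuous, and hence q.e.

(b) A finely superharmonic function $u$ is bounded from below in a fine
neighborhood of each point. By (a), $\min\{u,k\}$ has a fine limit at each
$x\in U$. This limit equals the fine lower limit, which is
$\min\{u(x),k\}$. Thus all truncations of $u$ are finely continuous, and so
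is $u$.
\end{proof}

\begin{remark}\label{rem: equations}
The superminimizing property enters the proof of Theorem~\ref{thm: limit}
only through \eqref{eq: cacc}, where the factor $p$ may be replaced by any
constant. In $\R^n$, consider a fine supersolution $u\ge0$ of
$-\operatorname{div}\mathcal A(y,\nabla u)=0$, with the usual bounds
$\mathcal A(y,\omega)\cdot\omega\ge c_1|\omega|^p$ and
$|\mathcal A(y,\omega)|\le c_2|\omega|^{p-1}$. Testing with
$(T(u_k)-T(1))\zeta^p$ gives \eqref{eq: cacc} for $u_k$, with the factor
$pc_2/c_1$. Hence Theorem~\ref{thm: main} also holds for the fine
supersolutions of \cite{KM1}.
\end{remark}

\begin{remark}\label{rem: example}
Some lower bound is necessary in Theorem~\ref{thm: fine}(a). In $\R^3$ with
$p=2$, let $x_j=4^{-j}e_1$ and
\[
U=B(0,1)\setminus\bigcup_{j\ge1}\overline B(x_j,8^{-j}),\qquad
u(y)=\sum_{j\ge1}\frac{(-4)^{-j}}{|y-x_j|},\qquad u(0)=0.
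\]
Then $U$ is finely open and contains the origin. The function $u$ is
harmonic in $U\setminus\{0\}$, and
$\|\nabla u\|_{L^2(U)}\le C\sum_j4^{-j}8^{j/2}<\infty$. Thus $u$ is a fine
minimizer in $U$. For $0<|y|<\frac12$ we have
\[
u(y/16)-u(y)=\frac1{|y-e_1|}-\frac4{|y-4e_1|}=O(|y|).
\]
Hence $u(16^{-k}y)$ converges a.e.\ in $B(0,\frac12)$ to a finite function
with a pole at $x_1$. A fine limit of $u$ at the origin would force this
function to be constant.
\end{remark}

\section{From fine limits to the Wiener criterion}\label{sect: wiener}

Both implications of Theorem~\ref{thm: wiener} follow from
Theorem~\ref{thm: limit}. We include the known one, since its proof is
short.

\begin{proof}[Proof of Theorem~\ref{thm: wiener}]
Write $K=X\setminus\Omega$, and assume first that $K$ is thin at $x$. Fix a
ball $B$ centered at $x$. For small $\rho>0$ let
\[
f=\bigl(1-\dist(x,\cdot)/\rho\bigr)_+,\qquad w=Hf,\qquad
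K_\rho=K\cap B(x,\rho).
\]
Then $0\le w\le1$, and $w=0$ on $K\setminus K_\rho$. Any $\vphi\in\Np(X)$
with $0\le\vphi\le w$ that vanishes on $K_\rho$ therefore belongs to
$\Npo(\Omega)$. By the minimality of $w$, we have $1-w\in\Sc(K_\rho)$. By
Theorem~\ref{thm: limit}, $w$ has a fine limit $w^*(x)$, and
\begin{equation}\label{eq: w}
w^*(x)\le C\bigl(\|w\|_{p,B}+\Theta(K_\rho,B)\bigr).
\end{equation}

We show that the right-hand side tends to zero with $\rho$. Since $x\in K$,
fact (F1) gives $C_p(\{x\})=0$. As the capacity is outer,
$\pcap(B(x,\rho),tB)\to0$ for each fixed $0<t\le1$. Thus every term of
$\Theta(K_\rho,B)$ tends to zero. The terms are dominated by those of
$\Theta(K,B)<\infty$, and so $\Theta(K_\rho,B)\to0$.

Next choose $v\in\Npo(B)$ such that $0\le v\le1$, $v=1$ on $B(x,\rho)$, and
$\|g_v\|_{L^p(X)}\to0$ as $\rho\to0$. Then $\vphi=(w-v)_+\in\Npo(\Omega)$,
and the minimality of $w$ gives
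\[
\int_{\{\vphi>0\}}g_w^p\,d\mu\le\int_{\{\vphi>0\}}g_v^p\,d\mu.
\]
Hence $\|g_\vphi\|_{L^p(X)}\le2\|g_v\|_{L^p(X)}$. Since $\Omega$ is bounded
and $C_p(K)>0$, the Poincar\'e inequality for $\Npo(\Omega)$
\cite[Corollary 5.54]{BB} shows that
$\|\vphi\|_{L^p(X)}\le C(\Omega)\|g_\vphi\|_{L^p(X)}$. As $w\le\vphi+v$, it
follows from this and \eqref{eq: sobolev} that $\|w\|_{p,B}\to0$.

For small $\rho$ we thus have $w^*(x)\le\frac12$ by \eqref{eq: w}. The set
$K\cup\{w>\frac34\}$ is then thin at $x$, and so it contains no ball
centered at $x$. Consequently
$\liminf_{\Omega\ni y\to x}Hf(y)\le\frac34<f(x)$, and $x$ is not regular.

Assume now that $K$ is not thin at $x$. Let $f$ be Lipschitz with bounded
support; we may assume that $|f|\le\frac12$. Given $\eps>0$, put
$w=(Hf-f(x)-\eps)_+$. Then $0\le w\le1$, and $w=0$ on $K\cap B$ for a small
ball $B$ centered at $x$. As above, $1-w\in\Sc(X\setminus B)$. Hence $w$
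has a fine limit at $x$, and this limit is $0$ because $K$ is not thin.
Therefore $\|w\|_{p,B(x,r)}\to0$ as $r\to0$. If $r$ is small and
$y\in\Omega\cap B(x,r)$, then $\Theta(X\setminus B,B(y,r))=0$ and $w$ is
continuous at $y$. So \eqref{eq: one-sided}, applied at $y$, gives
\[
w(y)\le C\|w\|_{p,B(y,r)}\le C\|w\|_{p,B(x,2r)}.
\]
Thus $\limsup_{\Omega\ni y\to x}Hf(y)\le f(x)+\eps$. Letting $\eps\to0$ and
replacing $f$ by $-f$, we see that $x$ is regular.
\end{proof}

\section{Fine connectedness}\label{sect: connected}

We first record a consequence of Theorem~\ref{thm: fine}. Suppose that $U$
is finely open, $A\subset U$ is measurable, and
\begin{equation}\label{eq: constant}
\one_A\text{ is constant on $p$-almost every curve in }U.
\end{equation}
Then $\one_A$ has zero upper gradient in $U$, and so it is a bounded fine
minimizer. Its fine limits belong to $\{0,1\}$. Hence
$(\one_A)^*=\one_{A^*}$, where $A^*$ is both finely open and finely closed
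in $U$, and $A^*$ differs from $A$ by a set of capacity zero. Conversely,
by (F2), every set which is finely open and finely closed in $U$ satisfies
\eqref{eq: constant}.

We also need the following uniform density estimate.

\begin{lemma}\label{lem: density}
Let $U$ be finely open and $x\in U$. There are $c>0$ and $r_0>0$ with the
following property. If $u\ge0$ is a fine superminimizer in $U$ with fine
limit $0$ at $x$, then
\[
\mu(\{y\in U\cap B:u(y)=0\})\ge c\mu(B)
\]
for all $B=B(x,r)$ with $r<r_0$.
\end{lemma}

\begin{proof}
Let $V$ and $u_k$ be as in \eqref{eq: local}. Each $u_k$ has the fine limit
$0$ at $x$, and so \eqref{eq: one-sided} gives
\[
1\le C\bigl(\|1-u_k\|_{p,B}+\Theta(X\setminus V,B)\bigr).
\]
Put $c=\frac12(2C)^{-p}$. Choose $r_0$, depending only on $V$ and $x$, so
that $C\Theta(X\setminus V,B)\le\frac12$ and
$\mu(B\setminus V)\le c\mu(B)$ for $r<r_0$. Then
\[
2c\mu(B)\le\int_B(1-u_k)^p\,d\mu\le c\mu(B)+\mu(\{y\in V\cap B:u(y)<k\}).
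\]
The claim follows by letting $k\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: connected}]
(a) The set $U\setminus E$ is finely open. Suppose that it is the union of
disjoint finely open sets $A$ and $A'$. By (F2), and since $p$-almost every
curve avoids $E$, the set $A$ satisfies \eqref{eq: constant}. Clearly
$A\subset A^*$ and $A'\cap A^*=\emptyset$. As $U$ is finely connected,
$A^*$ is either $U$ or empty. Hence $A'$ or $A$ is empty.

(b) Let $U$ be a bounded finely open set and $x\in U$. Let $\mathcal C$ be
the family of all sets that contain $x$ and are finely open and finely
closed in $U$. Lemma~\ref{lem: density}, applied to $\one_{U\setminus A}$,
shows that
\begin{equation}\label{eq: dense}
\mu(A\cap B(x,r))\ge c\mu(B(x,r)),\qquad r<r_0,
\end{equation}
for all $A\in\mathcal C$, with the same $c$ and $r_0$. The family
$\mathcal C$ is closed under finite intersections. Hence it contains a
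decreasing sequence $A_i$ with $\mu(A_i)\to\inf_{A\in\mathcal C}\mu(A)$.
The set $A=\bigcap_iA_i$ satisfies \eqref{eq: constant} and
\eqref{eq: dense}. Since thin sets have density zero, the fine limit of
$\one_A$ at $x$ is $1$. Thus $A^*$ belongs to $\mathcal C$ and has minimal
measure in this family. Nonempty finely open sets have positive measure, so
no proper subset of $A^*$ belongs to $\mathcal C$. Therefore $A^*$ is a
fine domain with $x\in A^*\subset U$.

(c) We may replace $u$ by $\min\{u,1\}$. By Theorem~\ref{thm: fine}, the
set $Z=\{u=0\}$ is finely closed in $U$, and it suffices to show that it is
finely open. Let $x\in Z$, and let $V$ and $u_1$ be as in
\eqref{eq: local}, so that $u_1=u$ in $V$. By (F3), there are a finely open
set $V'\ni x$ and a function $\zeta\in\Npo(V)$, $0\le\zeta\le1$, with
$\zeta=1$ on $V'$. Lemma~\ref{lem: cacc} for $u_1$, with
$T(t)=(t+\eps)^{1-p}$, and H\"older's inequality give
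\[
\int_{V'}\frac{g_u^p}{(u+\eps)^p}\,d\mu
\le\Bigl(\frac p{p-1}\Bigr)^p\int g_\zeta^p\,d\mu.
\]
Letting $\eps\to0$, we see that $g_u=Gu$ a.e.\ in $V'$ for some
$G\in L^p(V')$. Along $p$-almost every curve $\gamma$ in $V'$, the function
$G\circ\gamma$ is integrable and
$|(u\circ\gamma)'|\le(G\circ\gamma)(u\circ\gamma)$. By Gronwall's
inequality, $u\circ\gamma$ is either positive or identically zero. Hence
$Z\cap V'$ satisfies \eqref{eq: constant} in $V'$, and so $\one_Z$ has a
fine limit at $x$. By Lemma~\ref{lem: density}, this limit cannot be $0$.
Thus it is $1$, which means that $X\setminus Z$ is thin at $x$.
\end{proof}

\end{document}
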